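\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypo}[theorem]{Hypothesis}

\DeclareMathOperator*\concat{\bigcirc}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\eae}{\ensuremath{\exists\forall\exists}SETH}
\newcommand{\problem}[3]{%
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.14\textwidth}|p{0.76\textwidth}|}
\hline \multicolumn{2}{|l|}{\textsc{#1}}\\ \hline
\textbf{Input:} & #2\\ \hline
\textbf{Question:} & #3\\ \hline
\end{tabular}\end{center}}

\title{\textbf{Short Proofs of Hardness for Median and Center\\ in the Ulam Metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

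\begin{abstract}
\noindent
A \emph{median} of $n$ permutations of length $L$ minimizes the total distance to them, and a \emph{center} minimizes the largest distance. Fischer, Goldenberg, Habib, and Karthik C.\ S.\ [ESA '25] proved three hardness theorems for these problems in the Ulam metric. We give short, self-contained proofs of all three.
\begin{description}
\item[Continuous Setting:] We prove that finding a median among all permutations is NP-hard by a reduction from Vertex Cover. Like the later proof of Habib (2026), it needs only four input permutations. The earlier proofs first establish a normal form for medians. Here a one-paragraph count applies to every candidate as it stands.

\item[Discrete Setting:] When the solution must be one of the inputs, we derive both $(n^2L)^{1-o(1)}$ conditional lower bounds from a single construction. Its symmetry removes the balancing procedure on which the original median bound rests. It also extends that bound from $L=\Omega(n)$ to every polynomial relation between $L$ and $n$.
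\end{description}
\end{abstract}

\section{Introduction}

A committee has $n$ members, each of whom has put the same $L$ applicants in order, and it must publish one list. In \emph{rank aggregation} the individual lists form a set $S$ of permutations, and the published list is chosen close to $S$ in some metric $d$. The usual choices are a \emph{median}, which minimizes $\sum_{\pi\in S}d(\sigma,\pi)$ over $\sigma$, and a \emph{center}, which minimizes $\max_{\pi\in S}d(\sigma,\pi)$.

Under Kendall's tau distance, which counts inverted pairs, the median problem is NP-hard for four rankings~\cite{DKNS01} and even for three~\cite{Pet26}. This paper concerns the \emph{Ulam distance} $d_U$, which counts the items that must be moved to get from one ranking to the other. Ulam aggregation has been studied through approximation algorithms~\cite{CDK21}, parameterized complexity~\cite{BFG26}, and fine-grained complexity~\cite{ABC23}, and its center problem is NP-hard~\cite{BBGH15}. Three further basic lower bounds are the main results of Fischer, Goldenberg, Habib, and Karthik C.\ S.~\cite{FGHK25}. We ask how much machinery they require.

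\subsection{Question 1: NP-Hardness without a Normal Form?}

The first of these results says that computing an Ulam median is NP-hard. The proof in~\cite{FGHK25} starts from Max-Cut. It classifies all medians of two auxiliary permutations, repeats these two often enough to force that shape on the solution, and evaluates edge gadgets on permutations of that shape. A second reduction then removes the repetitions.

The simplest proof that we know of is due to Habib~\cite{Hab26}, who also brought the number of inputs down to four. This is best possible unless $\mathrm{P}=\mathrm{NP}$, because three inputs can be handled in polynomial time~\cite{CDK21}. Habib starts from a balanced version of 3-SAT and places two pairs of gadgets on opposite sides of a long anchor block. The analysis consists of a formula for each gadget, an \emph{anchor-block lemma} that rearranges an arbitrary candidate into a normal form without loss, and an optimization over normal forms. Azgor et al.~\cite{ACC26a,ACC26b} build on the same normal form to rule out approximation within any constant factor below $35/34$.

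We keep Habib's layout of two pairs of permutations separated by a long block, but change the gadgets and the analysis.

\begin{theorem}[\cite{FGHK25}; for four inputs, \cite{Hab26}]\label{thm:np}
Computing an Ulam median of a set of permutations is NP-hard, even if the set has exactly four elements.
\end{theorem}

Our proof starts from unrestricted Vertex Cover and has no intermediate lemmas. It neither rearranges the candidate median nor determines any longest common subsequence. Its only tool is the description of $d_U$ by deletions (Fact~\ref{fact:lcs}). We do not attempt to recover the approximation bound of~\cite{ACC26b}.

\subsection{Question 2: Fine-Grained Bounds without Balancing?}

In the \emph{discrete} problems the solution must belong to $S$; the unrestricted problems are called \emph{continuous}. Computing every pairwise distance solves both discrete problems in time $O(n^2L\log L)$. The other two results of~\cite{FGHK25} say that this is essentially optimal, which settled a question of Abboud et al.~\cite{ABC23}.

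\paragraph{Discrete Ulam Center.}
The bound for centers assumes \eae{}, the case of the Quantified Strong Exponential Time Hypothesis~\cite{BC20} that is used in~\cite{FGHK25} (see Section~\ref{sec:hyp}).

\begin{theorem}[\cite{FGHK25}]\label{thm:center}
Assume \eae{}. For all $\varepsilon,\alpha>0$, the discrete Ulam center problem on $n$ permutations of length $L=\Theta(n^\alpha)$ has no $O((n^2L)^{1-\varepsilon})$-time algorithm.
\end{theorem}

\paragraph{Discrete Ulam Median.}
The bound for medians has the longest proof in~\cite{FGHK25}. That proof encodes a hard problem in the distances between two sets of permutations, and must then cancel the distances inside the sets. This takes three embeddings of Hamming metrics, a coarse and a fine iterative balancing procedure, and a gadget that disqualifies one of the sets. The balancing lengthens the permutations by at least order $n$, so the result is stated only for $\alpha\ge1$. We need none of these steps, and the restriction disappears with them.

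\begin{theorem}[for $\alpha\ge 1$, \cite{FGHK25}]\label{thm:median}
Assume SETH. For all $\varepsilon,\alpha>0$, the discrete Ulam median problem on $n$ permutations of length $L=\Theta(n^\alpha)$ has no $O((n^2L)^{1-\varepsilon})$-time algorithm.
\end{theorem}

\section{Proof Overview}

We describe the two constructions informally and say which parts are borrowed. The proofs are in Sections~\ref{sec:np}, \ref{sec:center}, and~\ref{sec:median}.

\subsection{The Continuous Median}

The symbols are the vertices of a graph and two opposite arcs for each edge. Two of the inputs disagree on the order of each vertex and the arcs leaving it. The other two disagree on the order of the two arcs of each edge. Many isolated vertices, playing the part of the anchor block of~\cite{Hab26}, come after all arcs in the first pair and before all arcs in the second.

Given a cheap candidate, we charge each symbol once for each input for which it is moved. By the pigeonhole principle some isolated vertex is never charged, and this single symbol replaces the normal form. On whichever side of it an arc lies, the arc is charged twice. Each edge then forces one further charge, to an endpoint or to one of its two arcs. These further charges mark a vertex cover.

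\subsection{The Discrete Center and Median}

We split the variables of a CNF formula into blocks $a,b,c$ and list the partial assignments, as in~\cite{Wil05}. We build permutations $x_a$ and $y_b$ whose distance is a constant minus the number of $c$ that complete $(a,b)$ to a satisfying assignment. The ingredients for this step are known. Evaluating a formula gate by gate with common subsequences comes from~\cite{AHVW16,AB18}. Concatenating gadgets over disjoint alphabets, and crossing each with a padding block so that it takes only two values, is done in~\cite{FGHK25}, following~\cite{BI18,ABV15,BK15}.

The simplification comes from letting $x_a$ and $y_b$ record the values of individual \emph{literals}, instead of passing through Orthogonal Vectors. Flipping a variable then swaps a fixed set of adjacent pairs. Hence the $x_a$ form a weighted hypercube, and so do the $y_b$. All points of a weighted hypercube have the same total distance to the others, so there is nothing to balance. We need not decide which side contains the median either, because a satisfying assignment lowers the best cost on both sides.

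\section{Preliminaries}

\paragraph{Permutations.} Write $[r]=\{1,\dots,r\}$. A permutation of a finite alphabet $\Sigma$ is a string that contains each symbol of $\Sigma$ once. The names of the symbols play no role, so $\Sigma$ can always be relabeled as $[L]$. Concatenation is written $\circ$ or $\concat$, and $s^{\mathcal R}$ is the string $s$ reversed.

\paragraph{Ulam Distance.} A move takes one symbol out of a permutation and puts it back anywhere. The distance $d_U(\pi,\sigma)$ is the least number of moves leading from $\pi$ to $\sigma$. It can be computed in time $O(L\log L)$~\cite{AD99}. Let $\LCS(\pi,\sigma)$ be the largest length of a common subsequence.

\begin{fact}[\cite{AD99}]\label{fact:lcs}
Permutations $\pi,\sigma$ of $\Sigma$ satisfy $d_U(\pi,\sigma)=|\Sigma|-\LCS(\pi,\sigma)$. That is, $d_U(\pi,\sigma)$ is the least size of a set of symbols whose deletion from both strings makes them equal.
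\end{fact}

The next fact is needed only for the discrete problems.

\begin{fact}\label{fact:blocks}
For $i\in[h]$, let $s_i,t_i$ be permutations of $\Sigma_i$, where the $\Sigma_i$ are pairwise disjoint. Then
\begin{align}
\LCS(s_1\circ\dots\circ s_h,\ t_1\circ\dots\circ t_h)&=\textstyle\sum_i \LCS(s_i,t_i),\label{eq:sum}\\
\LCS(s_1\circ\dots\circ s_h,\ t_h\circ\dots\circ t_1)&=\textstyle\max_i \LCS(s_i,t_i).\label{eq:max}
\end{align}
\end{fact}
\begin{proof}
In~\eqref{eq:sum}, the common subsequences are exactly the concatenations of common subsequences of the blocks. In~\eqref{eq:max}, the two strings disagree on the order of any two symbols from different blocks, so a common subsequence stays inside one block.
\end{proof}

\subsection{Hardness Assumptions}\label{sec:hyp}

\begin{hypo}[SETH~\cite{IP01}]
For each $\delta>0$ there is a $q$ such that satisfiability of $q$-CNF formulas with $N$ variables cannot be decided in time $O(2^{(1-\delta)N})$.
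\end{hypo}

\begin{hypo}[\eae{}~\cite{BC20,FGHK25}]
For each $\delta>0$ and $0<\gamma<\gamma'<1$ there is a $q$ such that the following problem cannot be solved in time $O(2^{(1-\delta)N})$. The input is a $q$-CNF formula $\varphi$ whose $N$ variables are cut into blocks $a,b,c$ after positions $\lceil\gamma N\rceil$ and $\lceil\gamma'N\rceil$. The task is to decide whether $\exists a\,\forall b\,\exists c\ \varphi(a,b,c)$.
\end{hypo}

\section{NP-Hardness of the Continuous Median}\label{sec:np}

The \emph{cost} of a permutation $\sigma$ is $\sum_{\pi\in S}d_U(\sigma,\pi)$. Costs are computable in polynomial time, so it suffices to prove hardness of the decision problem.

\problem{Continuous Ulam Median}{A set $S$ of permutations of an alphabet $\Sigma$, and a budget $\tau$.}{Does some permutation of $\Sigma$ have cost at most $\tau$?}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
It is NP-hard to decide whether a graph $G$ has a vertex cover of size at most $k$~\cite{Kar72}. We may assume that $G$ has $m\ge1$ edges and at least $k$ vertices. Set $\tau:=4m+k$. Add $\tau+1$ isolated vertices, and number the vertices $1,\dots,r$ with the added ones last.

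The alphabet consists of the vertices and of two \emph{arcs} $(u,v)$ and $(v,u)$ for each edge $\{u,v\}$. We say that $(u,v)$ \emph{leaves} $u$. Let the string $H_u$ list the arcs leaving $u$, and let $T_j$ list the two arcs of the $j$th edge, each in some fixed order. The set $S$ consists of
\begin{align*}
\pi_1&:=1\circ H_1\circ 2\circ H_2\circ\dots\circ r\circ H_r, &
\pi_3&:=1\circ2\circ\dots\circ r\circ T_1\circ\dots\circ T_m,\\
\pi_2&:=H_1\circ 1\circ H_2\circ 2\circ\dots\circ H_r\circ r, &
\pi_4&:=1\circ2\circ\dots\circ r\circ T_1^{\mathcal R}\circ\dots\circ T_m^{\mathcal R}.
\end{align*}
These four permutations are distinct and can be written down in polynomial time. We claim that $G$ has a vertex cover of size at most $k$ if and only if some permutation has cost at most $\tau$.

\medskip\noindent\emph{Completeness.}
Let $U$ be a vertex cover with $|U|\le k$. For each edge select one of its two arcs that leaves a vertex of $U$. Form $\sigma$ from $\pi_1$ by moving the $m$ unselected arcs to the end, in the order of their edges. Deleting the $m$ selected arcs makes $\sigma$ equal to $\pi_3$ and to $\pi_4$. Deleting the $m$ unselected arcs makes $\sigma$ equal to $\pi_1$. Deleting the unselected arcs and $U$ makes $\sigma$ equal to $\pi_2$, because for each $u$ this removes $u$ or all of $H_u$. By Fact~\ref{fact:lcs}, the cost of $\sigma$ is at most $4m+k$.

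\medskip\noindent\emph{Soundness.}
Let $\sigma$ have cost at most $\tau$. For each $i$, take a set $D_i$ of $d_U(\sigma,\pi_i)$ symbols whose deletion makes $\sigma$ and $\pi_i$ equal. The \emph{charge} of a symbol is the number of indices $i$ for which it lies in $D_i$. The charges sum to at most $\tau$, so some added vertex $z$ has charge $0$. Every arc precedes $z$ in $\pi_1,\pi_2$ and follows $z$ in $\pi_3,\pi_4$. Hence an arc lies in $D_1\cap D_2$ if it follows $z$ in $\sigma$, and in $D_3\cap D_4$ otherwise. In particular, each of the $2m$ arcs has charge at least $2$. Let
\[
U:=\{u : \text{the vertex $u$ has charge at least $1$, or an arc leaving $u$ has charge at least $3$}\}.
\]
The charges sum to at least $4m+|U|$, so $|U|\le k$.

Suppose that an edge $\{u,v\}$ has no endpoint in $U$. Then $u$ and $v$ have charge $0$, and both arcs of the edge have charge exactly $2$. The inputs $\pi_3,\pi_4$ order these arcs differently, so one of them, say $(u,v)$, lies in $D_3\cup D_4$. The inputs $\pi_1,\pi_2$ order $u$ and $(u,v)$ differently, so $(u,v)$ also lies in $D_1\cup D_2$. Since it lies in $D_1\cap D_2$ or in $D_3\cap D_4$, its charge is at least $3$, a contradiction. Thus $U$ is a vertex cover.
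\end{proof}

\section{Fine-Grained Hardness of the Discrete Center}\label{sec:center}

Here we prove Theorem~\ref{thm:center}, and build the instance that will also give Theorem~\ref{thm:median}.

\problem{Discrete Ulam Center}{A set $S$ of $n$ permutations of $[L]$, and a budget $\tau$.}{Does some $\sigma\in S$ satisfy $d_U(\sigma,\pi)\le\tau$ for all $\pi\in S$?}

\subsection{From a Formula to Two Hypercubes}

Let $\varphi(a,b,c)$ be a CNF formula with $m\ge1$ clauses, none of them empty, in which every variable occurs. Let $w$ be its number of literal occurrences. Let $A,B,C$ be the sets of all assignments to the three blocks of variables, and put
\[
M:=|C|,\qquad R:=2wM,\qquad s(a,b):=|\{c\in C:\varphi(a,b,c)=1\}|.
\]
For two assignments $a,a'$ to the same block, let $\Delta(a,a')$ be the number of literal occurrences whose variable gets different values under $a$ and $a'$.

\begin{lemma}\label{lem:cubes}
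There are pairwise distinct permutations $x_a$ ($a\in A$) and $y_b$ ($b\in B$) of one alphabet of size at most $4wM$, each computable in time $Mw^{O(1)}$, such that
\begin{enumerate}
\item[(i)] $d_U(x_a,y_b)=R-s(a,b)$;
\item[(ii)] $d_U(x_a,x_{a'})=M\Delta(a,a')$ and $d_U(y_b,y_{b'})=M\Delta(b,b')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each literal occurrence $\ell$ two symbols $p_\ell,q_\ell$ of its own. For an assignment $(a,b,c)$, define strings $f_\ell$ and $g_\ell$ as follows. Both start as $p_\ell\circ q_\ell$. If $\ell$ is false, we reverse exactly one of them: $g_\ell$ if the variable of $\ell$ is in the block $b$, and $f_\ell$ otherwise. So $f_\ell$ depends only on $(a,c)$ and $g_\ell$ only on $b$. Moreover, $\LCS(f_\ell,g_\ell)$ is $2$ if $\ell$ is true and $1$ if not.

If the $j$th clause is $\ell_1\vee\dots\vee\ell_h$, let
\[
F_j:=f_{\ell_1}\circ\dots\circ f_{\ell_h},\qquad G_j:=g_{\ell_h}\circ\dots\circ g_{\ell_1}.
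\]
By~\eqref{eq:max}, $\LCS(F_j,G_j)$ is $2$ if the clause is true and $1$ if not. With a string $P$ of $2m-1$ new symbols, let
\[
F(a,c):=P\circ F_1\circ\dots\circ F_m,\qquad G(b):=G_1\circ\dots\circ G_m\circ P.
\]
By~\eqref{eq:max} and~\eqref{eq:sum},
\[
\LCS(F(a,c),G(b))=\max\{2m-1,\ m+\text{number of true clauses}\}=2m-1+\varphi(a,b,c).
\]
Both strings have length $2w+2m-1\le4w$, so their distance is $2w-\varphi(a,b,c)$. Finally, using a separate copy of the alphabet for each $c$, and a fixed order of $C$, let
\[
x_a:=\concat_{c\in C}F(a,c),\qquad y_b:=\concat_{c\in C}G(b).
\]
By~\eqref{eq:sum}, distances add over the copies, which gives (i).

The strings $x_a$ and $x_{a'}$ consist of the same blocks, namely pairs and copies of $P$, in the same order. They differ by reversing exactly $\Delta(a,a')$ pairs in each of the $M$ copies. The same holds for $y_b$ and $y_{b'}$, so~\eqref{eq:sum} gives (ii). The permutations are distinct because $R>M\ge s(a,b)$ and every variable occurs in $\varphi$.
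\end{proof}

\subsection{The Instance and Its Size}\label{sec:instance}

Given $\varepsilon,\alpha>0$, fix a rational $\gamma$ with $\frac1{2+\alpha}<\gamma<\frac12$, so close to $\frac1{2+\alpha}$ that
\[
\gamma(1+\alpha)<1\qquad\text{and}\qquad\gamma(2+\alpha)(1-\varepsilon)<1.
\]
Let $\varphi$ be a $q$-CNF formula with $N$ variables and without empty or repeated clauses. Cut its variables into blocks $a,b,c$ after positions $\lceil\gamma N\rceil$ and $\lceil2\gamma N\rceil$. Add the clause $v\vee\neg v$ for each variable $v$. Also add a new variable $v_0$ to the block $a$, together with the unit clause $v_0$. These changes affect neither satisfiability nor the truth of $\exists a\,\forall b\,\exists c\ \varphi$. Now apply Lemma~\ref{lem:cubes} and let
\[
S:=\{x_a:a\in A\}\cup\{y_b:b\in B\}.
\]
Then $n:=|S|=\Theta(2^{\gamma N})$. As $1-2\gamma<\alpha\gamma$, the permutations have length at most $2^{(1-2\gamma)N}N^{O(1)}=o(n^\alpha)$. Append a common string of new symbols to reach the prescribed length $L=\Theta(n^\alpha)$. By~\eqref{eq:sum}, no distance changes.

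Building $S$ and running an $O((n^2L)^{1-\varepsilon})$-time algorithm on it takes time
\begin{equation}\label{eq:time}
2^{\gamma(1+\alpha)N}N^{O(1)}+O\big(2^{\gamma(2+\alpha)(1-\varepsilon)N}\big)=O\big(2^{(1-\delta)N}\big),
\end{equation}
where $\delta>0$ does not depend on $q$. The first term also pays for $n$ distance computations. So it makes no difference whether the algorithm decides a budget or returns an optimal element of $S$.

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Take the set $S$ above and $\tau:=R-1$. If $a$ makes $v_0$ false, then $d_U(x_a,y_b)=R$ for every $b$, so no $y_b$ is a solution. Any two permutations $x_a,x_{a'}$ are at distance at most $wM\le\tau$. Hence $x_a$ is a solution if and only if $s(a,b)\ge1$ for all $b$. The answer is therefore yes exactly when $\exists a\,\forall b\,\exists c\ \varphi(a,b,c)$. By~\eqref{eq:time}, an $O((n^2L)^{1-\varepsilon})$-time algorithm would refute \eae{} with $\gamma'=2\gamma$.
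\end{proof}

\section{Fine-Grained Hardness of the Discrete Median}\label{sec:median}

For the last problem only the budget changes.

\problem{Discrete Ulam Median}{A set $S$ of $n$ permutations of $[L]$, and a budget $\tau$.}{Does some $\sigma\in S$ satisfy $\sum_{\pi\in S}d_U(\sigma,\pi)\le\tau$?}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Take the set $S$ of Section~\ref{sec:instance}. Let $w_A$ and $w_B$ be the numbers of literal occurrences whose variables lie in the first and second block, and put
\[
K_A:=\tfrac12|A|Mw_A+|B|R,\qquad K_B:=\tfrac12|B|Mw_B+|A|R,\qquad \tau:=\min\{K_A,K_B\}-1.
\]
On each variable of a block, a fixed assignment differs from exactly half of all assignments to that block. So Lemma~\ref{lem:cubes} gives
\[
\sum_{\pi\in S}d_U(x_a,\pi)=K_A-\sum_{b\in B}s(a,b),\qquad
\sum_{\pi\in S}d_U(y_b,\pi)=K_B-\sum_{a\in A}s(a,b).
\]
If $\varphi$ is unsatisfiable, every element of $S$ has cost $K_A$ or $K_B$, which exceeds $\tau$. If $(a,b,c)$ satisfies $\varphi$, then $x_a$ has cost at most $K_A-1$ and $y_b$ has cost at most $K_B-1$, so one of them has cost at most $\tau$. By~\eqref{eq:time}, an $O((n^2L)^{1-\varepsilon})$-time algorithm would refute SETH.
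\end{proof}

\end{document}
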